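\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb C}
\newcommand{\Rr}{\mathbb R}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Nn}{\mathbb N}
\newcommand{\De}{\Delta}
\newcommand{\Ddiv}{\mathbf D_{\mathrm{div}}}
\newcommand{\Dmod}{\mathbf D_{\mathrm{mod}}}
\newcommand{\tDdiv}{\tilde{\mathbf D}_{\mathrm{div}}}
\newcommand{\tDmod}{\tilde{\mathbf D}_{\mathrm{mod}}}
\newcommand{\Mm}{\mathbf M}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
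\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Effective adjunction implies $\Gamma$-effective adjunction]{A short proof that effective adjunction implies $\Gamma$-effective adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Li's theorem that the effective adjunction conjecture implies the weak $\Gamma$-effective adjunction conjecture for klt pairs. The proof needs neither a tower of Mori fiber spaces nor foliations, and it also covers lc pairs and the strong form of the conjecture.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: introduction}

All varieties are quasi-projective over $\Cc$.

Let $(X,D)$ be an lc pair and $f\colon X\to Z$ a contraction with $K_X+D\sim_\Rr f^*L$. The canonical bundle formula (\cite{Kaw98,Amb04}) splits $L-K_Z$ into a discriminant part and a moduli part $\Dmod$. For rational $D$, the effective adjunction conjecture of Prokhorov and Shokurov \cite{PS09} asks for a uniform $m$ such that $m\Dmod$ is base-point free. For real $D$, Li \cite{Li20} proposed the $\Gamma$-effective adjunction conjecture. It asks that $m\Dmod$ be a convex combination of base-point free b-divisors, with weights in a uniform finite set $\Gamma$. It has a strong and a weak form, both recalled in Section~\ref{sec: conjectures}.

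The main theorem of \cite{Li20} says that effective adjunction implies the weak form for klt pairs. Its proof is an induction along Mori fiber spaces, and rests on a decomposition theorem for pairs with DCC coefficients. Han, Liu and Xue \cite{HLX23} later derived the strong form, for lc pairs as well. They construct a uniform rational polytope for the canonical bundle formula. For this they use the minimal model program (MMP) for algebraically integrable foliations, uniform lc polytopes for such foliations, and a descent theorem for the moduli part (\cite{ACSS21,CHLX23}).

The aim of this paper is a shorter proof of both results (Theorem~\ref{thm: main}). The statements are not new. The proof is based on two observations.

(1) Write $K_X+D=f^*L+\dv\varphi$, where $\varphi$ is a product of real powers of rational functions. Then $\Dmod$ depends on $\varphi$ alone. So we may decompose $\varphi$ once and for all, and check the resulting decomposition of $\Dmod$ at one prime divisor $P$ at a time, on a model chosen for that $P$.

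(2) The ordinary MMP gives an lc model whose coefficients lie in a fixed finite set, and on which a divisor of coefficient $1$ dominates $P$. Nakamura's theorem \cite{Nak16} makes the coefficients rational in a uniform way. It keeps the pair lc and does not move the coefficient $1$. Hence the lc threshold over $P$ is $0$ before and after, and this is the required identity at $P$.

The plan of passing to a model with finitely many possible coefficients and then perturbing it is that of \cite{HLX23}, and Nakamura's theorem is an input to both earlier proofs. The construction of the model is standard; similar ones appear in \cite{FG14,Hu20,ACSS21}. What we add is that, because of (1), no model has to control the whole moduli b-divisor. This is why foliations and descent theorems are not needed. We use no result of \cite{Li20} or \cite{HLX23}. Apart from the negativity lemma, the results we quote in the proof are the four listed in Section~\ref{subsec: results}, and none of them involves the moduli part.

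The paper is arranged as follows. Section~\ref{sec: preliminaries} fixes notation and proves (1). Section~\ref{sec: conjectures} states the conjectures. Section~\ref{sec: decomposition} proves an unconditional decomposition theorem for the moduli b-divisor, and Section~\ref{sec: main} deduces the main theorem.

\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation and conventions}\label{subsec: notation}

A \emph{contraction} is a projective morphism $f\colon X\to Z$ of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. A \emph{model} of $Z$ is a birational contraction $T\to Z$. A contraction $W\to T$ is \emph{birational to $f$} if $T$ is a model of $Z$ and we are given a birational map $W\dashrightarrow X$ over $Z$. The horizontal and vertical parts of a divisor $D$ on $X$ are $D^h$ and $D^v$. The notation $D\in I$ means that the nonzero coefficients of $D$ lie in $I$. A vertical divisor $G$ is \emph{very exceptional} over $Z$ if every prime divisor of $Z$ is dominated by a prime divisor of $X$ that is not a component of $G$.

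Log discrepancies are denoted by $a(S;X,D)$. The terms klt and lc include $D\geq0$, while sub-klt and sub-lc do not. A b-divisor $\mathbf B$ over $Z$ has a trace $\mathbf B_T$ on each model $T$. It is \emph{base-point free} if it is the pullback of a base-point free Cartier divisor on some model. As in \cite{Li20}, $(Z,\mathbf B)$ is \emph{klt} (resp.\ \emph{lc}) if $\mathbf B_Z\geq0$ and $(T,\mathbf B_T)$ is sub-klt (resp.\ sub-lc) for every $\Qq$-factorial model $T$.

We fix nonzero rational top forms on $X$ and on $Z$. They determine a canonical divisor on every normal variety birational to $X$ or $Z$. We write the group $\Cc(X)^*\otimes_\Zz\Rr$ additively. An element $\varphi$ of it has a divisor $\dv\varphi$ on every normal variety birational to $X$.

A $\Qq$-linear map $\lambda\colon\Rr\to\Rr$ acts on $\Cc(X)^*\otimes\Rr$ and on $\Rr$-divisors through the coefficients. This action commutes with $\dv$ and with pullback of $\Rr$-Cartier divisors, since both are obtained from group homomorphisms by tensoring with $\Rr$. If $\lambda(1)=1$, it fixes canonical divisors.

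\subsection{Canonical bundle formula}\label{subsec: cbf}

In this paper, an \emph{lc-trivial fibration} $f\colon(X,D)\to Z$ is a contraction together with an lc pair $(X,D)$ such that
\begin{equation}\label{eq: presentation}
K_X+D=f^*L+\dv\varphi
\end{equation}
for some $\Rr$-Cartier divisor $L$ on $Z$ and some $\varphi\in\Cc(X)^*\otimes\Rr$. We call $(L,\varphi)$ a \emph{presentation}. The rank condition in the usual definition is automatic, since $D\geq0$.

Let $P$ be a prime divisor on a model $\mu\colon T\to Z$. A prime divisor $S$ over $X$ \emph{dominates} $P$ if $\ord_S$ restricts to $e_S\ord_P$ on $\Cc(Z)$ for some $e_S>0$. The lc threshold of the pullback of $P$ over the generic point of $P$ is
\begin{equation}\label{eq: threshold}
t_P=\min_{S\text{ dominates }P}\frac{a(S;X,D)}{e_S}.
\end{equation}
The minimum is attained on a log resolution. The discriminant and moduli b-divisors are defined by
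\begin{equation}\label{eq: cbf}
\mult_P\Ddiv=1-t_P,\qquad K_T+(\Ddiv)_T+(\Dmod)_T=\mu^*L.
\end{equation}
For $\psi\in\Cc(Z)^*\otimes\Rr$, the pair $(L+\dv\psi,\varphi-f^*\psi)$ is another presentation, and its moduli b-divisor is $\Dmod+\dv\psi$. So $\Dmod$ is defined up to $\Rr$-linear equivalence, and every member of its class comes from a presentation.

The next lemma is a form of the well-known fact that the moduli part depends only on the generic fiber. The quotient in it is analogous to the weight function of \cite{MN15}.

\begin{lemma}\label{le: depends on phi}
Two lc-trivial fibrations that are birational to $f$, and are presented with the same $\varphi$, have the same moduli b-divisor. We denote it by $\Mm(\varphi)$.
\end{lemma}

\begin{proof}
Let $S$ dominate $P$ and lie on a model $Y$ of $X$. By \eqref{eq: presentation},
\[
a(S;X,D)=1+\mult_S(K_Y-\dv\varphi)-e_S\mult_P\mu^*L.
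\]
Substituting into \eqref{eq: threshold} and \eqref{eq: cbf}, we get
\[
\mult_P\Dmod=\min_{S\text{ dominates }P}\frac{1+\mult_S(K_Y-\dv\varphi)}{e_S}-1-\mult_PK_T.
\]
The right side involves only $\varphi$, the extension $\Cc(Z)\subset\Cc(X)$ and the two fixed forms.
\end{proof}

\subsection{Results from the literature}\label{subsec: results}

\begin{theorem}[{ACC, \cite[Theorems 1.1 and 1.5]{HMX14}}]\label{thm: ACC}
Fix $d\in\Nn$ and a DCC set $I\subset(0,1]$. Consider lc pairs $(X,D)$ with $\dim X\leq d$ and $D\in I$.
\begin{enumerate}
\item The lc thresholds of nonzero effective Cartier divisors with respect to such pairs form an ACC set.
\item There is a finite subset $I_0\subset I$ such that $D\in I_0$ whenever $X$ is projective and $K_X+D\equiv0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.6]{Nak16}}]\label{thm: Nak}
Fix $d\in\Nn$ and $\Qq$-linearly independent positive numbers $u_0=1,u_1,\dots,u_c$. Fix linear forms $s_1,\dots,s_k$ on $\Rr^{c+1}$ with rational coefficients such that $s_j(u_0,\dots,u_c)\geq0$. Then there is $\epsilon>0$ with the following property. Let $W$ be a normal variety of dimension $d$ with $K_W$ $\Qq$-Cartier, and let $D_1,\dots,D_k$ be effective $\Qq$-Cartier Weil divisors on $W$. If the pair
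\[
\Big(W,\sum_js_j(u_0,\dots,u_{c-1},t)D_j\Big)
\]
is lc for $t=u_c$, then it is lc whenever $|t-u_c|\leq\epsilon$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1, Proposition 4.4]{AK00}; see also \cite[Theorem 2.2]{ACSS21}}]\label{thm: AK}
Let $f\colon X\to Z$ be a contraction and $C$ a reduced divisor on $X$. There are models $Y\to X$ and $T\to Z$ such that $f$ induces an equidimensional toroidal contraction $g\colon(Y,\Sigma)\to(T,\Sigma_T)$, the pair $(T,\Sigma_T)$ is log smooth, and $\Sigma$ contains the strict transform of $C$ and all divisors exceptional over $X$. In particular, $(Y,\Sigma)$ is lc and $\Sigma^v=\Supp g^*\Sigma_T$.
\end{theorem}

The last result is a consequence of \cite{BCHM10} and the negativity lemma.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{Bir12}}]\label{thm: MMP}
Let $(Y,\De)$ be a $\Qq$-factorial dlt pair and $Y\to U$ a contraction. Run a $(K_Y+\De)$-MMP over $U$ with scaling of an ample divisor.
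\begin{enumerate}
\item Suppose that $Y\to U$ is birational and $K_Y+\De\sim_{U,\Rr}G^+-G^-$, where $G^\pm\geq0$ have no common components and $G^+$ is exceptional over $U$. Then $G^+$ is contracted after finitely many steps.
\item Suppose that $K_Y+\De\sim_{U,\Rr}G$, where $G\geq0$ is very exceptional over $U$. Then the MMP terminates and contracts $G$.
\end{enumerate}
\end{theorem}

\section{The two adjunction conjectures}\label{sec: conjectures}

We use the effective adjunction conjecture in the form assumed in \cite{Li20}. In this form the pair must be lc on all of $X$, and not only over the generic point of $Z$.

\begin{conjecture}[{Effective adjunction, \cite[Conjecture 7.13.3]{PS09}, \cite[Conjecture 3.1]{Li20}}]\label{conj: EA}
Given $d\in\Nn$ and a finite set $I\subset(0,1]\cap\Qq$, there is $m\in\Nn$ with the following property. If $f\colon(X,D)\to Z$ is an lc-trivial fibration such that $\dim X=d$, $D$ is a $\Qq$-divisor and $D^h\in I$, then $m\Dmod$ is base-point free for a suitable presentation.
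\end{conjecture}

\begin{definition}[{\cite[Definition 3.4]{Li20}}]
Let $\Gamma\subset(0,1]$. A b-divisor is \emph{$\Gamma$-base-point free} if it is a finite sum $\sum r_i\Mm_i$, where the $\Mm_i$ are base-point free, $r_i\in\Gamma$ and $\sum r_i=1$.
\end{definition}

\begin{conjecture}[{$\Gamma$-effective adjunction, \cite[Conjecture 3.5]{Li20}}]\label{conj: Gamma}
Fix $d\in\Nn$ and $I\subset(0,1]$. Let $f\colon(X,D)\to Z$ be an lc-trivial fibration with $\dim X=d$ and $(X,D)$ klt (resp.\ lc). Below, the integer $m\in\Nn$, the finite set $\Gamma\subset(0,1]$ and the DCC set $J\subset(0,1]$ are to depend only on $d$ and $I$.
\begin{enumerate}
\item {\rm(Strong form)} If $I$ is finite and $D^h\in I$, then $m\Dmod$ is $\Gamma$-base-point free for a suitable presentation.
\item {\rm(Weak form)} If $I$ is a DCC set and $D\in I$, then there are b-divisors $\tDdiv$ and $\tDmod$ over $Z$ such that
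\begin{enumerate}
\item $(\tDdiv)_Z\in J$,
\item $m\tDmod$ is $\Gamma$-base-point free,
\item $(Z,\tDdiv)$ is klt (resp.\ lc), and
\item whenever $Z'\to Z$ and $q\colon X'\to X$ are birational morphisms and $f$ induces a morphism $f'\colon X'\to Z'$, we have
\[
q^*(K_X+D)\sim_\Rr f'^*\big(K_{Z'}+(\tDdiv)_{Z'}+(\tDmod)_{Z'}\big).
\]
\end{enumerate}
\end{enumerate}
\end{conjecture}

\section{Decomposition theorem}\label{sec: decomposition}

No conjecture is assumed in this section. The following theorem is a version of \cite[Theorem 3.4]{HLX23}.

\begin{theorem}\label{thm: decomposition}
Fix $d\in\Nn$ and a DCC set $I\subset(0,1]$. There are positive numbers $r_1,\dots,r_q$ with sum $1$ and a finite set $I_1\subset(0,1]\cap\Qq$ with the following property.

Let $f\colon(X,D)\to Z$ be an lc-trivial fibration with $\dim X=d$ and $D^h\in I$. Then there are lc-trivial fibrations $(W,\De_i)\to T$, $1\leq i\leq q$, birational to $f$ and with $\De_i\in I_1$, whose moduli b-divisors $\Mm_i$ satisfy
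\[
\Dmod\sim_\Rr\sum_{i=1}^qr_i\Mm_i.
\]
\end{theorem}

We need two lemmas. The first restates Theorem~\ref{thm: Nak} in terms of linear maps; compare \cite[Section 5]{HLS19} and \cite[Theorem 2.6]{Li20}.

\begin{lemma}\label{le: linear maps}
Fix $d\in\Nn$ and a finite set $I_0\subset\Rr_{>0}$ containing $1$, and let $V$ be its $\Qq$-span. There are $\Qq$-linear maps $\lambda_1,\dots,\lambda_q\colon\Rr\to\Qq$ with $\lambda_i(1)=1$, and positive numbers $r_1,\dots,r_q$, such that
\begin{enumerate}
\item $\sum r_i\lambda_i(a)=a$ for all $a\in V$, and in particular $\sum r_i=1$;
\item if $(W,\De)$ is a $\Qq$-factorial lc pair of dimension $d$ with $\De\in I_0$, then each $(W,\lambda_i\De)$ is lc.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\dim V$. If $V=\Qq$, take $q=1$, $r_1=1$ and any $\Qq$-linear projection $\lambda_1\colon\Rr\to\Qq$.

Otherwise, choose a basis $u_0=1,u_1,\dots,u_c$ of $V$ inside $I_0$, and rational numbers $t_-<u_c<t_+$. Let $\rho_\pm\colon\Rr\to\Rr$ be $\Qq$-linear maps that fix $u_0,\dots,u_{c-1}$ and send $u_c$ to $t_\pm$. If $u_c=\alpha_-t_-+\alpha_+t_+$ with $\alpha_\pm>0$ and $\alpha_-+\alpha_+=1$, then $\alpha_-\rho_-+\alpha_+\rho_+$ is the identity on $V$.

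Write a boundary as in (2) in the form $\De=\sum_{a\in I_0}aD_a$ with $D_a$ reduced. By Theorem~\ref{thm: Nak}, we can choose $t_\pm$, independently of $(W,\De)$, so that $(W,\rho_\pm\De)$ is lc and $\rho_\pm(I_0)\subset\Rr_{>0}$. The set $\rho_-(I_0)\cup\rho_+(I_0)$ contains $1$ and has the same span as $u_0,\dots,u_{c-1}$. Let $\lambda'_j$ and $r'_j$ be given by induction for this set. Then the maps $\lambda'_j\circ\rho_\pm$ with the weights $\alpha_\pm r'_j$ satisfy (1) and (2).
\end{proof}

The second lemma provides a model adapted to one prime divisor over the base.

\begin{lemma}\label{le: model}
Let $f\colon(X,D)\to Z$ be an lc-trivial fibration with a presentation $(L,\varphi)$. Suppose that $D^h\in I_0$ and $1\in I_0$. Let $P$ be a prime divisor over $Z$. Then there are a contraction $g\colon W\to T$ birational to $f$, with $T$ smooth and $P$ a divisor on $T$, and a $\Qq$-factorial lc pair $(W,\De)$, such that
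\begin{enumerate}
\item $K_W+\De=g^*N+\dv\varphi$ for some $\Rr$-divisor $N$ on $T$,
\item $\De\in I_0$, and
\item some component of $\De$ with coefficient $1$ dominates $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
\noindent Step 1. We first construct a sub-lc pair. Take models $X_1\to X$ and $Z_1\to Z$ such that $P$ is a divisor on $Z_1$ and $X_1\to Z_1$ is a morphism. Apply Theorem~\ref{thm: AK} to $X_1\to Z_1$, with $C$ containing $\Supp(\dv\varphi-K_{X_1})$ and a prime divisor that dominates $P$. We get $g\colon(Y,\Sigma)\to(T,\Sigma_T)$ with $P\subset\Sigma_T$ and $\Supp(\dv\varphi-K_Y)\subset\Sigma$. For an $\Rr$-divisor $N$ supported on $\Sigma_T$, define $B$ by
\begin{equation}\label{eq: B}
K_Y+B=g^*N+\dv\varphi.
\end{equation}
Then $B$ is supported on $\Sigma$. Over the generic point of $Z$, $K_Y+B$ is the pullback of $K_X+D$, so the coefficients of $B^h$ are at most $1$.

Since $g$ is equidimensional, each component of $\Sigma^v$ appears in $g^*Q$ for exactly one component $Q$ of $\Sigma_T$. So we can choose the coefficients of $N$, one at a time, so that for each such $Q$ the largest coefficient of $B$ along the components of $g^*Q$ is $1$. Then $B\leq\Sigma$, and hence $(Y,B)$ is sub-lc. Moreover:
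\begin{itemize}
\item[$(*)$] every prime divisor $Q$ of $T$ is dominated by a prime divisor of $Y$ whose coefficient in $B$ is $1$ if $Q\subset\Sigma_T$, and $0$ otherwise.
\end{itemize}
Replace $Y$ by a log resolution of $(Y,\Sigma)$, still defining $B$ by \eqref{eq: B}. Now $(Y,B)$ is log smooth and sub-lc, and $(*)$ remains true.

\medskip

\noindent Step 2. Let $\De$ be obtained from $B$ by raising to $1$ the coefficient of every component of $B$ that is vertical, or exceptional over $X$. The other components of $B$ are strict transforms of components of $D^h$. So $(Y,\De)$ is dlt and $\De\in I_0$. With $G=\De-B\geq0$, we have
\begin{equation}\label{eq: G}
K_Y+\De=g^*N+\dv\varphi+G.
\end{equation}
The divisor $G^h$ is exceptional over $X$. The divisors in $(*)$ are not components of $G$, so $G^v$ is very exceptional over $T$.

\medskip

\noindent Step 3. We contract $G$. By \eqref{eq: G}, a $(K_Y+\De)$-MMP over $T$ can contract only components of $G$. So the divisors in $(*)$ survive everything that follows.

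Let $X'$ be the normalization of the image of $Y$ in $X\times T$. It agrees with $X$ over the generic point of $Z$, so $G^h$ is exceptional over $X'$. Choose a divisor $H\geq0$ on $T$ with $g^*H\geq G^v$. Then
\[
K_Y+\De\sim_{X',\Rr}G^h-(g^*H-G^v).
\]
By Theorem~\ref{thm: MMP}(1), finitely many steps of an MMP over $X'$, which are also steps over $T$, contract $G^h$. What is left of $G$ is very exceptional over $T$. By Theorem~\ref{thm: MMP}(2), a further MMP over $T$ contracts it.

Let $(W,\De)$ be the resulting $\Qq$-factorial dlt pair. Pushing \eqref{eq: G} forward gives (1). Property (2) is preserved, and (3) follows from $(*)$ because $P\subset\Sigma_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: decomposition}]
We may assume that $\dim Z>0$. Applying Theorem~\ref{thm: ACC}(2) to a general fiber of $f$, we find a finite set $I_0\ni1$, depending only on $d$ and $I$, with $D^h\in I_0$. Take $V$, $\lambda_i$ and $r_i$ from Lemma~\ref{le: linear maps}, and put $I_1=(0,1]\cap\bigcup_i\lambda_i(I_0)$.

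\medskip

\noindent Step 1. We decompose $\varphi$. Let $(L,\varphi)$ be a presentation and $\pi\colon\Rr\to V$ a $\Qq$-linear projection. On the generic fiber $X_\eta$ we have $\dv\varphi=K_X+D^h$, which is fixed by $\pi$. So $\varphi-\pi\varphi$ has zero divisor on $X_\eta$. The sequence
\[
1\to\Cc(Z)^*\to\Cc(X)^*\to\operatorname{WDiv}(X_\eta)
\]
is exact and stays exact after tensoring with $\Rr$. Thus $\varphi-\pi\varphi=f^*\psi$ for some $\psi\in\Cc(Z)^*\otimes\Rr$. After changing the presentation, we may assume that $\varphi\in\Cc(X)^*\otimes V$. Put $\varphi_i=\lambda_i\varphi$. By Lemma~\ref{le: linear maps}(1),
\[
\varphi=\sum r_i\varphi_i.
\]

\medskip

\noindent Step 2. Let $P$ be a prime divisor over $Z$, and take $g\colon(W,\De)\to T$ and $N$ from Lemma~\ref{le: model}. Put $\De_i=\lambda_i\De$ and $N_i=\lambda_iN$. Applying $\lambda_i$ to the equality in Lemma~\ref{le: model}(1) gives
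\begin{equation}\label{eq: perturbed}
K_W+\De_i=g^*N_i+\dv\varphi_i.
\end{equation}
By Lemma~\ref{le: linear maps}(2), $(W,\De_i)$ is lc. So $(W,\De_i)\to T$ is an lc-trivial fibration with $\De_i\in I_1$. By Lemma~\ref{le: depends on phi}, its moduli b-divisor is $\Mm(\varphi_i)$, which does not depend on $P$, and that of $(W,\De)\to T$ is $\Mm(\varphi)=\Dmod$. Since $\De=\sum r_i\De_i$ and $\varphi=\sum r_i\varphi_i$, averaging \eqref{eq: perturbed} gives $N=\sum r_iN_i$.

Some prime divisor dominating $P$ has coefficient $1$ in $\De$, and therefore in every $\De_i$. All these pairs are lc, so $t_P=0$ for each of them. By \eqref{eq: cbf},
\[
\mult_P\Mm(\varphi)=\mult_P(N-K_T)-1,\qquad
\mult_P\Mm(\varphi_i)=\mult_P(N_i-K_T)-1.
\]
Hence $\mult_P\Mm(\varphi)=\sum r_i\mult_P\Mm(\varphi_i)$. As $P$ was arbitrary, $\Dmod=\sum r_i\Mm(\varphi_i)$. The fibrations $(W,\De_i)\to T$ attached to any one $P$ have the required properties.
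\end{proof}

\section{From effective adjunction to $\Gamma$-effective adjunction}\label{sec: main}

The klt case of the weak form below is \cite[Theorem 5.1]{Li20}.

\begin{theorem}\label{thm: main}
Conjecture~\ref{conj: EA} in dimension $d$ implies both forms of Conjecture~\ref{conj: Gamma} in dimension $d$, for klt and for lc pairs. In the strong form, $I$ may be any DCC set. In the weak form, one may take $\tDdiv=\Ddiv$ and $\tDmod=\Dmod$.
\end{theorem}

\begin{proof}
\noindent Step 1. Suppose that $I$ is a DCC set and $D^h\in I$. Apply Theorem~\ref{thm: decomposition}, put $\Gamma=\{r_1,\dots,r_q\}$, and let $m$ be the integer that Conjecture~\ref{conj: EA} gives for $d$ and $I_1$. Both $\Gamma$ and $m$ depend only on $d$ and $I$. For suitable presentations of the fibrations $(W,\De_i)\to T$, each $m\Mm_i$ is base-point free. For a suitable presentation of $f$, we then have $m\Dmod=\sum r_i(m\Mm_i)$. This proves the strong form.

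\medskip

\noindent Step 2. Suppose also that $D\in I$. We check the weak form for $\Ddiv$ and $\Dmod$. Step 1 gives (b), and (d) follows from \eqref{eq: presentation} and \eqref{eq: cbf}.

Let $P$ be a prime divisor on $Z$. After shrinking $Z$ around the generic point of $P$, the number $t_P$ is the lc threshold of the Cartier divisor $f^*P$ with respect to $(X,D)$. It lies in $[0,1]$ because $D\geq0$. So $(\Ddiv)_Z\geq0$, and Theorem~\ref{thm: ACC}(1) gives (a).

For (c), let $T$ be a $\Qq$-factorial model of $Z$ and $P$ a prime divisor over $T$. Choose a model $\rho\colon T'\to T$ containing $P$ on which each $m\Mm_i$ is a base-point free divisor. Then $(\Dmod)_{T'}$ is nef over $T$. By the negativity lemma \cite[Lemma 3.39]{KM98}, $(\Dmod)_{T'}\leq\rho^*(\Dmod)_T$. By \eqref{eq: cbf}, this means that
\[
\rho^*\big(K_T+(\Ddiv)_T\big)\leq K_{T'}+(\Ddiv)_{T'}.
\]
So $a(P;T,(\Ddiv)_T)\geq t_P$. By \eqref{eq: threshold}, $t_P\geq0$, and $t_P>0$ if $(X,D)$ is klt. This proves (c).
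\end{proof}

We used Conjecture~\ref{conj: EA} only for fibrations birational to $f$. It is known in relative dimension one (\cite[Theorem 8.1]{PS09}), so we recover the following result (\cite[Corollary 1.5]{HLX23}).

\begin{corollary}
Both forms of Conjecture~\ref{conj: Gamma} hold when $\dim X-\dim Z=1$.
\end{corollary}

\begin{remark}
In \cite{HLX23}, Conjecture~\ref{conj: EA} and the strong form are stated for pairs that are lc only over the generic point of $Z$, and the constants depend on $n=\dim X-\dim Z$ instead of $d$. Our argument proves the implication in that setting too. Lemmas~\ref{le: depends on phi} and~\ref{le: model} use the lc hypothesis only over the generic point of $Z$, and $I_0$ depends only on $n$ and $I$. Take the $\lambda_i$ from Lemma~\ref{le: linear maps} in dimension $n+1$. It now suffices to show that $(W,\De_i)$ is lc over the generic point of $P$.

Let $C\subset T$ be a general complete intersection curve and $W_C=g^{-1}(C)$. The pair $(W_C,\De|_{W_C})$ is lc of dimension $n+1$. The divisor $K_{W_C}$ and the restrictions of the $D_a$ are $\Qq$-Cartier, which is all that the proof of Lemma~\ref{le: linear maps} needs. So $(W_C,\De_i|_{W_C})$ is lc. On a fixed log resolution of $(W,\De)$, every prime divisor that dominates $P$ or $T$ meets the preimage of $C$, and the crepant boundary of $(W,\De_i)$ restricts to that of $(W_C,\De_i|_{W_C})$. So these divisors have coefficient at most $1$, as required.
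\end{remark}

\end{document}
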